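\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Nonexistence of Stochastic Flows for Switching Diffusions with Conservative Quadratic Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns the dependence on initial data of diffusions, with or without state-dependent switching, whose drift is quadratic and whose noise is linear. When the quadratic term preserves energy and volume, every solution is global and has all moments, and the process is Feller. We prove that, nevertheless, for every nonzero term of this kind and almost every linear noise with enough components, there is no stochastic flow. At each positive time the solution map is almost surely unbounded on some bounded set, and it fails to be locally H\"older continuous in $L^p$ for every $p>0$. For the Lorenz system one Brownian motion is enough, which answers a question of Cox, Hutzenthaler, and Jentzen. The result covers the Galerkin truncations of the Navier--Stokes equations. It also gives a two-dimensional Navier--Stokes equation with linear noise of rank three that generates no continuous random dynamical system.

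\medskip
\noindent{\bf Keywords.} Switching diffusion, dependence on initial data, strong completeness, Lorenz system, Navier--Stokes equation.

\medskip
\noindent{\bf Mathematics Subject Classification.} 60H10, 60J60, 37H10.
\end{abstract}

\section{Introduction}

A switching diffusion consists of a continuous state $X(t)$, which solves a stochastic differential equation, and a jump process $\alpha(t)$, which selects the coefficients of that equation. The jump rates may depend on $X(t)$. Such processes are used in ecology, control, and finance \cite{YinZ}, and ordinary diffusions are the case of a single regime. Well posedness asks for existence, uniqueness, and continuous dependence on the initial data. For globally Lipschitz coefficients all three are understood. Many basic models, however, have a quadratic drift and a noise proportional to the state. A Lyapunov function then gives existence and uniqueness, and the dependence on the initial data is the difficult part.

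Nguyen, Yin, and Zhu \cite{NYZ} studied this dependence for state-dependent switching. Under global Lipschitz conditions they showed that the solution is locally Lipschitz in the mean and, for smooth coefficients, differentiable in $L^p$ for small $p$. Under a Lyapunov condition alone they obtained the Feller property. They carried the stronger conclusions over to one model with quadratic drift and linear noise, the competitive Lotka--Volterra system. One would like to know whether this model is typical of its class.

For a single regime, the central form of this question is whether the equation is \emph{strongly complete}, that is, whether its solutions have a version that is continuous in time and in the initial point. The theory of random attractors starts from this property. Sufficient conditions are given in \cite{Li94,FIZ,SS,CHJ}. Non-explosion from each fixed point is not sufficient. Counterexamples are known with a singular or superlinear noise \cite{El}, with bounded but rapidly oscillating coefficients \cite{LS}, and with a drift that explodes in the absence of noise \cite{LeS}. For the equations of fluid mechanics, flows have been constructed for special noises, such as additive noise or a scalar multiple of the state \cite{CF,Sch}. Cox, Hutzenthaler, and Jentzen \cite{CHJ} covered the Lorenz system with bounded Lipschitz noise and left open the case of unbounded Lipschitz noise. The closest negative result known to us is due to Hairer, Hutzenthaler, and Jentzen \cite{HHJ}. They found a planar equation with energy-preserving quadratic drift and linear noise whose solutions are not locally Lipschitz in the mean.

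This paper shows that failure is the rule. Take any nonzero quadratic vector field on $\R^r$ that preserves energy and volume, add any affine drift, and add a generic linear noise driven by at least $r$ Brownian motions. Each solution exists for all time, and yet there is no flow: almost surely, solutions from exceptional initial points explode arbitrarily early. Moreover, the solution map is not locally H\"older continuous in any $L^p$. Strong damping and weak noise do not help, and the conclusions persist under bounded state-dependent switching. If some orbit of the quadratic field spans $\R^r$, as happens for the Lorenz system, one Brownian motion suffices. The precise statements are Theorems \ref{thm:main} and \ref{thm:generic}.

The proof adds to the Brownian motion a drift that sends one chosen solution to infinity in finite time. This drift has mean zero along the fast motion generated by the quadratic term. We show that the drifts attached to two different solutions are almost uncorrelated. Hence, after averaging over the chosen solution, the law of the Brownian motion has hardly changed, and a typical Brownian path has an exploding solution.

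Several ideas are borrowed. That many nearly independent solutions can destroy a flow is the mechanism of \cite{LS}, and the pumping of a fast oscillator by a coefficient of unbounded variation goes back to \cite{CU}. The averaging of Girsanov densities follows the second moment method for directed polymers \cite{Bo}. Bedrossian, Blumenthal, and Punshon-Smith \cite{BBP} combined Fisher information, hypoellipticity, and the shear caused by scaling to bound Lyapunov exponents for the same nonlinearities. We need a quantitative version for pairs of points, and obtain it by a conjugation in the manner of Mautner \cite{Ma}.

Section \ref{sec:set} gives the setting and the results. Section \ref{sec:dec} proves the decorrelation of two solutions, and Section \ref{sec:unb} deduces the main theorem. Section \ref{sec:gen} shows that its hypotheses are generic. Section \ref{sec:ex} treats the examples.

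\section{Switching Diffusions with Quadratic Drift}\label{sec:set}

Let $\M$ be a finite set, $w$ an $m$-dimensional Brownian motion, and $\mathfrak p$ an independent Poisson random measure on $\R_+\times\R$ with Lebesgue intensity. Let $Q(x)=(q_{ij}(x))$, $x\in\R^r$, be a bounded continuous generator. As in \cite{NYZ}, take disjoint intervals $\Delta_{ij}(x)$ of length $q_{ij}(x)$ with fixed left endpoints, all contained in one bounded interval $I_0$. The process $\alpha$ jumps from $i$ to $j$ at time $t$ if $\mathfrak p$ has an atom in $\{t\}\times\Delta_{ij}(X(t))$, and
\begin{equation}\label{sde}
dX=\big[B(X,\alpha)+A(\alpha)X+b(\alpha)\big]dt+\sum_{k=1}^m\big[G_k(\alpha)X+g_k(\alpha)\big]dw_k .
\end{equation}
Here $A(i),G_k(i)$ are real matrices and $b(i),g_k(i)$ are vectors. Each $B(\cdot,i)$ is \emph{conservative}, by which we mean a homogeneous quadratic vector field with
\[
\langle B(x),x\rangle=0,\qquad \dv B(x)=0\qquad\text{for all }x\in\R^r.
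\]
Every power of $1+|x|^2$ is a Lyapunov function. By \cite[Theorems 2.1 and 5.1]{NYZ}, each initial condition $(x,i)$ has a unique global solution, whose continuous component we denote by $X^{x,i}$, and the process is Feller. All solutions are driven by the same $w$ and $\mathfrak p$.

We let vector fields act on functions as derivations, write $\ad_BY=[B,Y]=BY-YB$, and identify a matrix $G$ with the field $x\mapsto Gx$. For a fixed regime, let $\mathfrak g$ be the Lie algebra generated by the fields $\ad_B^jG_k$, where $j\ge0$ and $1\le k\le m$. We use two conditions.
\begin{itemize}
\item[(H1)] For all nonzero $x,x',v\in\R^r$ with $x\ne x'$,
\[
\{(Y(x),Y(x')):Y\in\mathfrak g\}=\R^{2r},\qquad \{(Y(x),DY(x)v):Y\in\mathfrak g\}=\R^{2r}.
\]
\item[(H2)] At some point $x$, the vectors $\ad_B^jG_k(x)$, where $j\ge1$ and $1\le k\le m$, span $\R^r$.
\end{itemize}
They do not involve $A$, $b$, $g_k$, or $Q$, and they are unchanged when the $G_k$ are multiplied by nonzero constants.

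Without switching, \eqref{sde} has a maximal local flow \cite[Section 4.7]{Ku}. This is a version of the solutions that is continuous on the open set $\{(t,x):t<\zeta(x)\}$, where $\zeta(x)$ is the explosion time. For each fixed $x$ we have $\zeta(x)=\infty$ almost surely. Strong completeness means that this holds for all $x$ at once.

\begin{thm}\label{thm:main}
Assume that {\rm(H1)} and {\rm(H2)} hold in regime $i$, and let $t>0$.
\begin{itemize}
\item[{\rm(a)}] Almost surely there is an $L<\infty$ such that
\[
\sup\big\{|X^{x,i}(t)|:\ x\in\mathbb Q^r,\ |x|\le L\big\}=\infty .
\]
In particular, $x\mapsto X^{x,i}(t)$ has no continuous version and no locally bounded version.
\item[{\rm(b)}] For all $p,\gamma>0$ there is an $L<\infty$ such that
\[
\sup_{|x|,|x'|\le L,\ x\ne x'}\frac{\E|X^{x,i}(t)-X^{x',i}(t)|^p}{|x-x'|^\gamma}=\infty .
\]
\item[{\rm(c)}] If there is no switching, then $\inf_{x\in\R^r}\zeta(x)=0$ almost surely.
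\end{itemize}
\end{thm}

\begin{thm}\label{thm:generic}
Let $B\not\equiv0$ be conservative. Then {\rm(H1)} and {\rm(H2)} hold for Lebesgue almost every $(G_1,\dots,G_m)$ in each of the following cases:
\begin{itemize}
\item[{\rm(a)}] $m\ge r$;
\item[{\rm(b)}] $m\ge1$, and the linear span of some orbit of $\dot x=B(x)$ is $\R^r$.
\end{itemize}
\end{thm}

\begin{rem}
Some condition on the noise is needed. If there is one regime, $g_k=0$, and $G_k+G_k^\top=2\gamma_kI$, then $|X|^2\exp(-2\sum_k\gamma_kw_k)$ satisfies a linear differential inequality whose coefficients do not depend on $X(0)$. The equation is then strongly complete.

The competitive Lotka--Volterra model of \cite{NYZ} differs in another way. On the positive orthant its quadratic term satisfies $\langle B(x),x\rangle\le-c|x|^3$. It\^o's formula for high powers of $1+|x|^2$ then gives all exponential moments of $\int_0^t|X(s)|ds$, and these control the difference of two solutions as in \cite{CHJ}. Theorem \ref{thm:main}(b) shows that a Lyapunov function cannot in general replace this self-limitation.
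\end{rem}

Until Section \ref{sec:proof} we work in a single regime satisfying (H1) and (H2), and we drop it from the notation. The letters $C,c$ denote positive constants that may change from line to line. Put
\[
\sigma_k(x)=G_kx+g_k,\qquad \A_\rho=\{x:e^{-\rho}\le|x|\le e^\rho\}.
\]
The flow $\phi_s$ of $B$ is complete and analytic. It preserves the norm and Lebesgue measure, and
\begin{equation}\label{scale}
\phi_s(\lambda x)=\lambda\phi_{\lambda s}(x).
\end{equation}

The \emph{truncated equation} is obtained by multiplying $B$ by a smooth, compactly supported, radial function that equals $1$ on $\{|x|\le\Lambda\}$. The new field is still divergence free. The truncated equation generates a flow $\Phi_t$ of smooth diffeomorphisms \cite[Chapter 4]{Ku}. By Liouville's formula its Jacobian determinant is
\begin{equation}\label{jac}
J_t=\exp\Big\{\Big(\tr A-\tfrac12\sum_k\tr G_k^2\Big)t+\sum_k(\tr G_k)w_k(t)\Big\},
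\end{equation}
which does not depend on the point. None of our bounds depends on the truncation.

We shall work at distance $e^\ell$ from the origin, with $\ell$ large. A quantity depending on $\ell$ is \emph{moderate} if it is $O(\ell^N)$ for some $N$, and \emph{negligible} if it is $O(\ell^{-N})$ for every $N$. In each lemma the bounds in the conclusion depend only on the equation and on the bounds in the hypothesis.

Finally, recall that if $|h^{(k)}|\ge1$ on an interval, where $k\ge1$, then the subset on which $|h|\le\eta$ has measure at most $C_k\eta^{1/k}$ \cite{CCW}. By Fubini's theorem, every nonzero homogeneous polynomial $P$ therefore satisfies
\begin{equation}\label{sub}
\operatorname{Leb}\{x\in\A_5:|P(x/|x|)|\le\eta\}\le C\eta^c .
\end{equation}

\section{Decorrelation of Two Solutions}\label{sec:dec}

This section shows that two large solutions driven by the same noise quickly lose their relative phase along the flow of $B$. The first part concerns measures on pairs of points. The second part applies it to the stochastic equation.

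\subsection{Almost Invariant Measures}

We describe a pair of distinct points $x,x'$ by $z=(x,v)$, where $v=x'-x$. Thus $z\in\mathcal P=\R^r\times(\R^r\setminus\{0\})$. Derivatives are measured relative to the separation:
\[
|\mathcal D\psi|=|\nabla_x\psi|+|v|\,|\nabla_v\psi|,\qquad
\|\psi\|_*=\sup\,(|\psi|+|\mathcal D\psi|),\qquad
\|f\|_W=\int(|f|+|\mathcal Df|)\,dz .
\]
We write $\|\cdot\|$ for the total variation norm and identify densities with measures. A diffeomorphism $F$ and a smooth field $Y$ of $\R^r$ act on both points of a pair, and we denote these actions by $\wt F$ and $\wt Y$. On bounded sets, the mean value theorem gives
\begin{equation}\label{lift}
|\wt Y\psi|\le C|\mathcal D\psi|,\qquad |\mathcal D(\psi\circ\wt F)|\le C|\mathcal D\psi|\circ\wt F .
\end{equation}
All measures in this subsection live on a fixed bounded set. After multiplying test functions by a fixed cutoff, we may therefore use \eqref{lift} freely.

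We also use the following bound. Let $T_t$, $0\le t\le1/2$, be transformations of $\mathcal P$ with $T_0=\mathrm{id}$, each one-to-one with Jacobian $e^{O(t)}$, along whose trajectories $|\dot x|+|\dot v|/|v|\le C$. Then
\begin{equation}\label{transport}
\|(T_t)_*f-f\|\le Ct\|f\|_W .
\end{equation}
This follows by writing $f\circ T_t-f$ as an integral along trajectories and changing variables.

\begin{lem}\label{lem:static}
Let $\mu=\mu_\ell$ be positive measures on $\mathcal P$ of mass at most $1$, carried by pairs of points of $\A_4$. Suppose that there are a moderate $M$ and a negligible $\eps>0$ such that
\begin{equation}\label{hyp}
|\mu(\wt G_k\psi)|\le M\|\psi\|_\infty+\eps\|\psi\|_*,\qquad |\mu(\wt B\psi)|\le\eps\|\psi\|_*
\end{equation}
for all $k$ and all $\psi\in C_c^\infty(\mathcal P)$. If the functions $\Xi$ and $\Psi$ have moderate $C^2(\R^r)$ norms, then $\int\Xi(x)\,(B\Psi)(x')\,d\mu$ is negligible.
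\end{lem}

\begin{proof}
\emph{Step 1. Approximation by a regular density.} Integrating \eqref{hyp} along the flows, we obtain for $|s|,|t|\le1$ that
\begin{equation}\label{weak}
|\mu(\psi\circ\wt\phi_s-\psi)|\le C\eps\|\psi\|_*,\qquad
|\mu(\psi\circ\wt{e^{tG_k}}-\psi)|\le M|t|\,\|\psi\|_\infty+C\eps\|\psi\|_* .
\end{equation}
Consider a fixed list $(s_1,k_1),\dots,(s_n,k_n)$ with $|s_j|\le1$. For $\bt\in\R^n$, let $F_\bt$ be the composition of the $n$ maps $\phi_{-s_j}\circ e^{t_jG_{k_j}}\circ\phi_{s_j}$. Removing the factors one at a time gives
\begin{equation}\label{word}
|\mu(\psi\circ\wt F_\bt-\psi)|\le CM|\bt|\,\|\psi\|_\infty+C\eps\|\psi\|_*,\qquad|\bt|\le1 .
\end{equation}

To choose the list, write $v=he$ with $|e|=1$. The triples $\pi=(x,e,h)$ with $h\ge0$ and $x,x+he\in\A_4$ form a compact set $\Pi$. The map
\[
H(\pi,\bt)=(H_1,H_2)=\Big(F_\bt(x),\ \int_0^1DF_\bt(x+\tau he)\,e\,d\tau\Big)
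\]
is analytic. For $h>0$ we have $\wt F_\bt(x,v)=(H_1,hH_2)$. For $h=0$, $H$ is the action of $F_\bt$ on tangent vectors.

The group $t\mapsto\phi_{-s}\circ e^{tG_k}\circ\phi_s$ has generator $\phi_s^*G_k$, whose $j$th derivative at $s=0$ is $\ad_B^jG_k$. By (H1), the brackets of these generators have full rank at each $\pi\in\Pi$, for the action on pairs if $h>0$ and on tangent vectors if $h=0$. When a family of fields is bracket generating at a point, some composition of its flows, applied to that point, is a submersion in the time variables somewhere \cite[Chapter 3]{Ju}. Thus each $\pi$ has a list for which $\partial_\bt H$ has rank $2r$ at some $\bt$, and the same list works near $\pi$. Concatenating finitely many lists, we get one for which
\[
\Gamma(\pi,\bt)=\det\big(\partial_\bt H\,\partial_\bt H^\top\big)
\]
does not vanish identically in $\bt$ for any $\pi\in\Pi$. By analyticity, for each $\pi$ some derivative of $\Gamma$ of some order along one direction in $\bt$ is nonzero at $(\pi,0)$, and hence nearby. The sublevel estimate and compactness give $\rho_0\in(0,1)$ with
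\[
\operatorname{Leb}\{|\bt|\le\rho_0:\Gamma(\pi,\bt)\le2\eta\}\le C\eta^c\qquad\text{for all }\pi\in\Pi,\ \eta>0 .
\]

Let $k_\rho$ be a standard mollifier on $\R^n$ of radius $\rho\le\rho_0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\eta<1$, the measure $k_\rho(\bt)\chi(\Gamma/\eta)\,d\bt$ has mass at least $1-C\rho^{-n}\eta^c$. Its image under $H(\pi,\cdot)$ has a smooth density. Integration by parts, with the right inverse $\partial_\bt H^\top(\partial_\bt H\,\partial_\bt H^\top)^{-1}$, bounds the $W^{1,1}$ norm of this density by $C\rho^{-1}\eta^{-2}$. Since $|H_2|\le C$, the image under $\bt\mapsto\wt F_\bt(z)$ obeys the same bound in $\|\cdot\|_W$.

Let $f$ be the integral of these images with respect to $\mu(dz)$. Given $N$, choose first $\rho$ and then $\eta$ as sufficiently small negative powers of $\ell$. By \eqref{word}, for large $\ell$,
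\begin{equation}\label{approx}
\|f\|_W\text{ is moderate},\qquad
\Big|\mu(\psi)-\int f\psi\,dz\Big|\le\ell^{-N}\|\psi\|_\infty+C\eps\|\psi\|_* .
\end{equation}

\emph{Step 2. Almost invariance in total variation.} Let $k$ be a smooth probability density supported in the unit ball of $\R^r$. For $\delta\le1/2$ put
\[
S_\delta\psi(x,v)=\iint\psi(x+\delta a,\ v+\delta|v|a')\,k(a)k(a')\,da\,da' .
\]
Differentiating the kernel, and using the mean value theorem and \eqref{transport}, we find
\begin{equation}\label{moll}
\begin{gathered}
\|S_\delta\psi\|_*\le C\delta^{-1}\|\psi\|_\infty,\qquad
\|S_\delta\psi-\psi\|_\infty\le C\delta\|\psi\|_*,\\
\Big|\int f\,(S_\delta\psi-\psi)\,dz\Big|\le C\delta\|f\|_W\|\psi\|_\infty .
\end{gathered}
\end{equation}
Define $\bar\mu(\psi)=\mu(S_{\sqrt\eps}\,\psi)$. This measure is absolutely continuous and, for large $\ell$, is carried by pairs in $\A_5$. Since $|\bar\mu(\psi)-\mu(\psi)|\le C\sqrt\eps\|\psi\|_*$, it suffices to prove the conclusion for $\bar\mu$. Applying \eqref{approx} to $S_{\sqrt\eps}\,\psi$ gives
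\begin{equation}\label{tv}
\|\bar\mu-f\|\le2\ell^{-N}\qquad\text{for large }\ell .
\end{equation}

Let $\nu_s=(\wt\phi_s)_*\bar\mu-\bar\mu$ with $|s|\le1$. By \eqref{weak}, $|\nu_s(\psi)|\le C\sqrt\eps\|\psi\|_*$. By \eqref{tv} and \eqref{lift}, $\nu_s$ is within $4\ell^{-N}$ of a density with moderate $W$ norm. Write $\psi=S_\delta\psi+(\psi-S_\delta\psi)$ with $\delta=\eps^{1/4}$. Then \eqref{moll} gives $\|\nu_s\|\le C\ell^{-N}$. As $N$ is arbitrary, $\|\nu_s\|$ is negligible, uniformly in $|s|\le1$. Bijections preserve total variation, so iteration yields
\begin{equation}\label{strong}
\|(\wt\phi_s)_*\bar\mu-\bar\mu\|\ \text{ is negligible whenever $s$ is moderate.}
\end{equation}

\emph{Step 3. Moving one point only.} For a pair $(x,x')$ let $\theta=x/|x|$, $\theta'=x'/|x'|$, and let $\omega=|\theta\wedge\theta'|$ be the sine of the angle between them. Let $T_t$ fix $x$ and replace $x'$ by $(1+t\omega)x'$. It preserves $\omega$ and has Jacobian $(1+t\omega)^r$. Because $\omega|x'|\le|x'-x|$, the bound \eqref{transport} applies to it.

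Fix $N$ and the corresponding $f$. The $x$-marginal of $f$ has moderate $W^{1,1}$ norm, and hence moderate $L^{r/(r-1)}$ norm. By \eqref{sub}, \eqref{transport}, and \eqref{tv}, we can choose $\beta,t_0\le\ell^{-N}$, both negative powers of $\ell$, such that
\begin{equation}\label{choice}
\bar\mu\{|B(\theta)|<\beta\}\le C\ell^{-N},\qquad
\|(T_t)_*\bar\mu-\bar\mu\|\le C\ell^{-N}\quad(0\le t\le t_0).
\end{equation}
Put $\eta=\beta^2\ell^{-N}$ and let $s=\pm\ell^N/(t_0\eta)$, which is moderate. Write $\omega_s=\omega\circ\wt\phi_s$. By \eqref{scale}, the map $\Theta_t=\wt\phi_{-s}\circ T_t\circ\wt\phi_s$ is given by
\begin{equation}\label{mautner}
\Theta_t:\ (x,x')\longmapsto\big(x,\ (1+t\omega_s)\,\phi_{-st\omega_s}(x')\big),
\end{equation}
and it preserves $\omega_s$. By \eqref{strong} and \eqref{choice}, every bounded measurable $\psi$ satisfies
\begin{equation}\label{avg}
|\bar\mu(\psi)-\bar\mu(\psi^\sharp)|\le C\ell^{-N}\|\psi\|_\infty,\qquad
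\psi^\sharp=\frac1{t_0}\int_0^{t_0}\psi\circ\Theta_t\,dt .
\end{equation}

\emph{Step 4. Small angles carry little mass.} If $|B(\theta)|\ge\beta$, then for every interval $I$ and every $a>0$,
\begin{equation}\label{visit}
\operatorname{Leb}\{\tau\in I:|\theta\wedge\phi_\tau\theta'|\le a\}\le Ca\beta^{-2}(1+|I|).
\end{equation}
This is trivial if $a\ge c\beta$, where $c$ is a small constant. Otherwise, at any time in this set, $\phi_\tau\theta'$ is within $2a$ of $\pm\theta$. Since $B$ is even, the function $\langle\phi_\tau\theta',B(\theta)\rangle/|B(\theta)|$ then has derivative at least $\beta/2$ during the next $c\beta$ units of time. On the set in question this function has modulus at most $a$, because $B(\theta)\perp\theta$. So these $c\beta$ units of time contribute at most $4a/\beta$, and \eqref{visit} follows.

Let $D_s=\{\omega\le\min(\omega_s,\eta)\}$ and $\psi=\1_{D_s}$. Note that $\omega_s>0$ holds $\bar\mu$-almost everywhere. By \eqref{mautner}, as $t$ runs over $[0,t_0]$, the direction of the second point follows the flow $\phi$ at a constant rate through a time interval of length $|s|t_0\omega_s|x'|$. Where $|B(\theta)|\ge\beta$, estimate \eqref{visit} with $a=\min(\omega_s,\eta)$ therefore gives
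\[
\psi^\sharp\le C\beta^{-2}\Big(\frac1{|s|t_0}+\eta\Big)\le C\ell^{-N}.
\]
Hence $\bar\mu(D_s)\le C\ell^{-N}$ for both signs of $s$. If $\omega(z)\le\eta$ and $z\notin D_s$, then $\omega_s(z)<\omega(z)$, and so $\wt\phi_s(z)\in D_{-s}$. Using \eqref{strong} twice, we conclude that
\begin{equation}\label{angle}
\bar\mu\{\omega\le\eta\}\le C\ell^{-N},\qquad\bar\mu\{\omega_s\le\eta\}\le C\ell^{-N}.
\end{equation}

\emph{Step 5. Conclusion.} Take $\psi=\Xi(x)(B\Psi)(x')$, cut off outside a large ball, and let $K$ bound the $C^2$ norms of $\Xi$ and $\Psi$. By \eqref{mautner},
\[
\psi^\sharp=\Xi(x)\,\frac{\Psi(x')-\Psi(\phi_{-st_0\omega_s}x')}{st_0\omega_s}+O(K^2t_0),
\]
which is $O(K^2\ell^{-N})$ where $\omega_s>\eta$. Together with \eqref{avg} and \eqref{angle}, this gives $|\bar\mu(\psi)|\le CK^2\ell^{-N}$. Since $K$ is moderate and $N$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The Two-Point Motion}

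For a density $f_0$ on $\R^{2r}$, let $f_t$ be its evolution under the two-point motion $(\Phi_tx,\Phi_tx')$ of the truncated equation. By \eqref{jac},
\begin{equation}\label{dens}
f_t(x,x')=\E\big[J_t^{-2}f_0(\Phi_t^{-1}x,\Phi_t^{-1}x')\big],\qquad
\|f_t\|_\infty\le C\|f_0\|_\infty\quad(t\le1).
\end{equation}

\begin{lem}\label{lem:dyn}
Let $R=e^\ell$ and $\Lambda\ge e^5R$. Let $f_0\ge0$ have mass at most $1$, and let $0<\delta\le1$. Let $\Psi$ be supported in $\A_2$, and put $U=B\Psi$. If $\log^+\|f_0\|_\infty$, $1/\delta$, and the $C^3$ norm of $\Psi$ are moderate, then
\[
\frac1\delta\int_0^\delta\!\!\iint U(x/R)\,U(x'/R)\,f_t(x,x')\,dx\,dx'\,dt
\]
is negligible.
\end{lem}

\begin{proof}
Divide the space variables by $R$, keeping the name $f_t$. Then $\log^+\|f_0\|_\infty$ is still moderate. On $\A_5\times\A_5$ the generator becomes
\[
R\wt B+V_0+\tfrac12\sum_kV_k^2 .
\]
Here $V_k$ is the action on pairs of $G_kx+g_k/R$, and $V_0$ is the action of an affine field with bounded coefficients. By approximation in $L^1$ we may assume $f_0\in C_c^\infty$. Then $f_t$ is a Schwartz function, by \eqref{dens} and the usual moment bounds for flows.

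Put $q=1/(2+\log^+\|f_0\|_\infty)$, so that $\int f_0^{1+q}\le e$. The truncated quadratic field is divergence free, and the other fields have constant divergence. Multiplying the forward equation by $f_t^q$ and integrating by parts gives
\[
\frac d{dt}\int f_t^{1+q}+\frac q2\sum_k\int f_t^{q-1}(V_kf_t)^2\le C\int f_t^{1+q}.
\]
(To justify this where $f_t=0$, multiply by $(f_t+\kappa)^q$ and let $\kappa\downarrow0$.) Hence $\int_0^\delta\!\int f_t^{q-1}(V_kf_t)^2\le C/q$. Let $\bar f=\delta^{-1}\int_0^\delta f_t\,dt$. Since $f_t^{1-q}\le1+f_t$, the Cauchy--Schwarz inequality shows that
\[
\int_{\A_5\times\A_5}|V_k\bar f|\le C(q\delta)^{-1/2}.
\]
So there is a moderate $M$ such that, for smooth $\psi$ supported in $\A_4\times\A_4$,
\begin{equation}\label{fisher}
\Big|\int\bar f\,V_k\psi\Big|\le M\|\psi\|_\infty\qquad(1\le k\le m).
\end{equation}
For such $\psi$, Dynkin's formula, \eqref{lift}, and \eqref{fisher} applied to $V_k\psi$ give
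\begin{equation}\label{dynkin}
R\,\Big|\int\bar f\,\wt B\psi\Big|\le C(\delta^{-1}+M)\|\psi\|_* .
\end{equation}

Let $\kappa:\R^r\to[0,1]$ be smooth and radial, equal to $1$ on $\A_2$ and supported in $\A_4$. Then $B\kappa=0$. Also $V_k-\wt G_k$ is a translation field of size $O(1/R)$. By \eqref{fisher} and \eqref{dynkin}, the measure $\mu=\kappa(x)\kappa(x')\bar f$ satisfies \eqref{hyp}, with $\eps$ a moderate multiple of $e^{-\ell}$. Lemma \ref{lem:static} with $\Xi=U$ completes the proof.
\end{proof}

\section{Unboundedness with Respect to Initial Data}\label{sec:unb}

Let $\ell_0$ be large, and define
\[
\ell(t)=(\ell_0^{-1}-t)^{-1},\qquad 0\le t<1/\ell_0 .
\]
Thus $\dot\ell=\ell^2$. We look for solutions along which $\log|X(t)|$ stays within distance $1$ of $\ell(t)$. We fix $t_1<1/\ell_0$ and truncate at $\Lambda=e^{\ell(t_1)+5}$. In this section $o(1)$ refers to the limit $\ell_0\to\infty$ and is uniform in $t_1$.

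\subsection{A Drift That Sends One Solution to Infinity}

By (H2), there are $r$ fields $Y_i=\ad_B^{j_i}G_{k_i}$ with $j_i\ge1$ whose determinant $P$ is a nonzero homogeneous polynomial. Let $E(x)=x$ be the radial field. By Cramer's rule, $E=\sum_ic_iY_i$ on $\{P\ne0\}$, where each $Pc_i$ is a polynomial.

Let $\chi$ be as in the proof of Lemma \ref{lem:static}. Let $\kappa:\R^r\to[0,1]$ be smooth and radial, equal to $1$ on $\A_1$ and supported in $\A_2$. Put
\[
\chi_\ell(x)=\kappa(x)\,\chi\big(\ell^{n_0}|P(x/|x|)|\big).
\]
By \eqref{sub}, we can fix $n_0$ so that
\begin{equation}\label{hole}
\operatorname{Leb}\{x\in\A_1:\chi_\ell(x)<1\}\le C\ell^{-2}.
\end{equation}
For a function $a$, we have $[B,aY]=(Ba)Y+a[B,Y]$. Summing a telescoping series gives
\[
a\,\ad_B^jG=\big((-B)^ja\big)G+\Big[B,\ \sum_{l=0}^{j-1}\big((-B)^la\big)\ad_B^{j-1-l}G\Big].
\]
Apply this to each $Y_i$ with $a=\ell^2\chi_\ell c_i$, and add the results. Since every $j_i\ge1$, we obtain functions $\Psi_{k,\ell}$ and a field $Y_\ell$ such that
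\begin{equation}\label{control}
\sum_kU_{k,\ell}\,G_k=\ell^2\chi_\ell E-[B,Y_\ell],\qquad U_{k,\ell}=B\Psi_{k,\ell}.
\end{equation}
They are smooth and supported in $\A_2$, and each of their derivatives in $(\ell,x)$ has moderate supremum norm. Define
\[
u_k(t,x)=U_{k,\ell(t)}\big(e^{-\ell(t)}x\big).
\]

\begin{lem}\label{lem:steer}
Let $\bar X$ solve the truncated equation with the additional drift $\sum_ku_k\sigma_k$. Suppose that $e^{-\ell_0}\bar X(0)$ is independent of the driving Brownian motion, takes values in $\A_{1/2}$, and has a density bounded by a fixed constant. Then
\[
\PP\Big\{\big|\log|\bar X(t)|-\ell(t)\big|<1\ \text{ for all }t\le t_1\Big\}=1-o(1).
\]
\end{lem}

\begin{proof}
Let $\hat X(t)=e^{-\ell(t)}\bar X(t)$. By \eqref{control}, while $\hat X$ is in $\A_1$ it solves the Stratonovich equation
\begin{equation}\label{frame}
d\hat X=\big\{e^\ell B-\ell^2(1-\chi_\ell)E-[B,Y_\ell]+b_\ell\big\}(\hat X)\,dt+\sum_k(G_k\hat X+e^{-\ell}g_k)\circ dw_k .
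\end{equation}
Here $\ell=\ell(t)$, and $b_\ell$ and its divergence are bounded on $\A_1$ uniformly in $\ell$. On $[0,t_1]$ the equation for $\hat X$ generates a flow of diffeomorphisms. Let $\hat J(t)$ be its Jacobian determinant at $\hat X(0)$. Let $\tau$ be the minimum of $t_1$ and the first time at which $\hat X\in\partial\A_1$ or $\hat J=1/2$.

Suppose that $h_\ell$ is a function with moderate derivatives in $(\ell,x)$. It\^o's formula gives
\[
d\big(e^{-\ell}h_\ell(\hat X)\big)=(Bh_\ell)(\hat X)\,dt+\text{terms with negligible coefficients}.
\]
Hence $\sup_{t\le\tau}|\int_0^t(Bh_\ell)(\hat X)\,ds|=o(1)$ in probability. Because $B$ is conservative,
\[
[B,Y_\ell]\log|x|=B(Y_\ell\log|x|),\qquad \dv[B,Y_\ell]=B(\dv Y_\ell).
\]
On $\A_1$ we also have $\dv((1-\chi_\ell)E)=r(1-\chi_\ell)$. Put $I(t)=\int_0^t\ell^2(1-\chi_\ell(\hat X))\,ds$. Since $t_1<1/\ell_0$, the formulas of It\^o and Liouville applied to \eqref{frame} give
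\begin{equation}\label{two}
\log|\hat X(t)|=\log|\hat X(0)|-I(t)+o(1),\qquad \log\hat J(t)=-rI(t)+o(1)
\end{equation}
in probability, uniformly for $t\le\tau$.

For any Borel set $D$, the initial points that the flow maps into $D$ with Jacobian at least $1/2$ have Lebesgue measure at most $2\operatorname{Leb}(D)$. Thus $\PP\{t<\tau,\ \hat X(t)\in D\}\le C\operatorname{Leb}(D)$. By \eqref{hole},
\[
\E I(\tau)\le C\int_0^{t_1}\ell^2\,\ell^{-2}\,dt\le C/\ell_0 .
\]
By \eqref{two}, with probability $1-o(1)$ neither stopping condition is met up to time $t_1$.
\end{proof}

\subsection{Averaging over the Initial Point}

Fix $\varrho\in(0,1/2)$. Let $\mathcal C$ be the Cantor set of all sums $\sum_{j\ge1}\epsilon_j\varrho^j$ with $\epsilon_j\in\{0,1\}$, and let $\mathcal C_0$ be the set of finite sums. Let $\nu$ be the law of the sum for fair independent digits. There is a $\gamma_0>0$ such that $\nu(I)\le C|I|^{\gamma_0}$ for every interval $I$.

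Let $\mathsf a$ and $\mathsf b$ be independent of each other and of $(w,\mathfrak p)$. They are uniformly distributed on the balls of radius $1/8$ centered at a unit vector and at the origin, respectively. We include them in $\F_0$, where $(\F_t)$ is the underlying filtration. For $y\in\mathcal C$ put
\begin{gather*}
x_y=e^{\ell_0}(\mathsf a+y\mathsf b),\qquad Z_t=\int\EE_t(y)\,\nu(dy),\\
\EE_t(y)=\exp\Big\{\int_0^tu(s,\Phi_sx_y)\cdot dw(s)-\frac12\int_0^t|u(s,\Phi_sx_y)|^2ds\Big\}.
\end{gather*}
Since $u$ is bounded on $[0,t_1]\times\R^r$, both $\EE(y)$ and $Z$ are continuous martingales of mean $1$.

Divide $[0,1/\ell_0)$ into consecutive windows $[s,s+\ell(s)^{-n_1}]$, where the integer $n_1\ge2$ is fixed in the next proof. From now on $t_1$ is an endpoint of a window. These endpoints increase to $1/\ell_0$.

\begin{lem}\label{lem:Z}
We have $\E|Z_{t_1}-1|=o(1)$.
\end{lem}

\begin{proof}
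Let $\tau$ be the first time at which $Z=2$. By the stochastic Fubini theorem,
\begin{equation}\label{var}
\E(Z_{t_1\wedge\tau}-1)^2=\int_0^{t_1}\E\big[\1_{\{t<\tau\}}|D_t|^2\big]dt,\qquad
D_t=\int u(t,\Phi_tx_y)\,\EE_t(y)\,\nu(dy).
\end{equation}
Consider one window $[s,s+\delta]$, and write $\ell=\ell(s)$ and $\delta=\ell^{-n_1}$. Since $\ell(s+\delta)\le2\ell$, there is a moderate $K\ge1$, independent of $n_1$, that bounds $|u|$ and $|\partial_tu|$ up to time $s+\delta$. For $t$ in the window put
\[
D_t^\circ=\int u(s,\Phi_tx_y)\,\EE_s(y)\,\nu(dy).
\]
By Minkowski's inequality,
\[
\E\big[|D_t-D_t^\circ|^2\,\big|\,\F_s\big]^{1/2}\le Z_sK\big\{(e^{K^2\delta}-1)^{1/2}+\delta\big\}.
\]
We fix $n_1$ so that the right side is at most $1$ on $\{s<\tau\}$ for all large $\ell$.

Define a measure $m_s$ on pairs by
\[
m_s(\psi)=\E\Big[\1_{\{s<\tau\}}\iint\psi(\Phi_sx_y,\Phi_sx_{y'})\,\EE_s(y)\EE_s(y')\,\nu(dy)\nu(dy')\Big].
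\]
Its mass is $\E[\1_{\{s<\tau\}}Z_s^2]\le2$. Let $m_t$ be its evolution under the two-point motion from time $s$ to time $t$. By the Markov property,
\begin{equation}\label{corr}
\E\big[\1_{\{s<\tau\}}|D_t^\circ|^2\big]=\sum_k\int U_{k,\ell}(e^{-\ell}x)\,U_{k,\ell}(e^{-\ell}x')\,dm_t .
\end{equation}

To apply Lemma \ref{lem:dyn}, we discard two small parts of $m_s$. Let $L=K^2+\ell$. First discard the part where $\EE_s(y)$ or $\EE_s(y')$ exceeds $e^L$. Since $Z_s\le2$ on $\{s<\tau\}$ and $\E\,\EE_s(y)^2\le e^{K^2}$, its mass is at most $4e^{-\ell}$. From the rest, discard the part where $|y-y'|<\eta$, with $\eta=e^{-(2L+\ell)/\gamma_0}$. Its mass is at most $Ce^{2L}\eta^{\gamma_0}=Ce^{-\ell}$. These two parts contribute a negligible amount to \eqref{corr}.

For fixed $y\ne y'$, the pair $(x_y,x_{y'})$ has a density bounded by $C|y-y'|^{-r}$. By \eqref{dens}, what remains of $m_s$ has a density bounded by $Ce^{2L}\eta^{-r}$, and the logarithm of this bound is moderate. Lemma \ref{lem:dyn}, applied to half of this density, shows that the average of \eqref{corr} over the window is negligible. In particular, it is at most $1$ on every window once $\ell_0$ is large.

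Each window thus contributes at most $4\delta$ to \eqref{var}, so that $\E(Z_{t_1\wedge\tau}-1)^2\le4/\ell_0$. This gives $\PP\{\tau\le t_1\}\le4/\ell_0$, and hence $Z_{t_1}=1+o(1)$ in probability. Finally, $\E|Z_{t_1}-1|=2\E(1-Z_{t_1})^+=o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\mathcal O$ be the random set of all $x$ such that $|\log|\Phi_sx|-\ell(s)|<1$ for every $s\le t_1$. It is open. Under the probability measure $\EE_{t_1}(y)\,\nu(dy)\,d\PP$, Girsanov's theorem shows that $\Phi_sx_y$ is a process of the kind considered in Lemma \ref{lem:steer}. Consequently,
\[
\E\big[Z_{t_1}\1_{\{x_y\in\mathcal O\text{ for some }y\in\mathcal C\}}\big]
\ge\E\int\1_{\{x_y\in\mathcal O\}}\,\EE_{t_1}(y)\,\nu(dy)=1-o(1).
\]
By Lemma \ref{lem:Z}, the factor $Z_{t_1}$ can be removed from the left side. Let $\mathcal S$ be either of the countable sets
\[
\{x_y:y\in\mathcal C_0\},\qquad\{x\in\mathbb Q^r:|x|\le2e^{\ell_0}\}.
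\]
Since $\mathcal O$ is open, $\PP\{\mathcal O\cap\mathcal S\ne\emptyset\}=1-o(1)$.

We now return to \eqref{sde}, and take $\ell_0>1/t$. With probability $1-o(1)$, $\mathfrak p$ has no atom in $[0,t_1]\times I_0$. On this event $X^{x,i}(s)=\Phi_sx$ for all $s\le t_1$ and $x\in\mathcal O\cap\mathcal S$, because these solutions neither switch nor reach the truncation. Thus, with probability $1-o(1)$, some $x\in\mathcal S$ satisfies $|X^{x,i}(t_1)|\ge e^{\ell(t_1)-1}$. Choose the first such $x$ in a fixed enumeration. This choice is $\F_{t_1}$-measurable.

In every regime, $\log(1+|X|^2)$ has bounded drift and diffusion coefficients. Its increment from time $t_1$ to time $t$ therefore has conditional first moment at most a constant depending on $t$. Letting $t_1\uparrow1/\ell_0$, so that $\ell(t_1)\to\infty$, we obtain
\begin{equation}\label{unb}
\PP\Big\{\sup_{x\in\mathcal S}|X^{x,i}(t)|=\infty\Big\}=1-o(1).
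\end{equation}
Taking the second choice of $\mathcal S$ and letting $\ell_0\to\infty$ proves (a).

If $\zeta>t$ on a closed ball, the local flow at time $t$ is bounded on that ball. So (a), applied to $t=1,1/2,1/3,\dots$, implies (c).

To prove (b), we may assume $p\le1$, by Jensen's inequality. Suppose that the supremum in (b) is finite for every $L$. Choose $\varrho$ so that $2\varrho^\gamma<1$. There are $2^{j-1}$ points of $\mathcal C_0$ whose last nonzero digit is the $j$th, and deleting that digit moves such a point by $\varrho^j$. Joining each point to $0$ by successive deletions gives
\[
\E\sup_{y\in\mathcal C_0}|X^{x_y,i}(t)-X^{x_0,i}(t)|^p\le C(\ell_0)\sum_{j\ge1}2^j\varrho^{j\gamma}<\infty .
\]
For large $\ell_0$ this contradicts \eqref{unb} with the first choice of $\mathcal S$. \qed

\section{Genericity of the Bracket Conditions}\label{sec:gen}

This section proves Theorem \ref{thm:generic}. A nonzero conservative field exists only if $r\ge3$. Indeed, for $r=2$ such a field is a linear form times the rotation field, and zero divergence forces the form to vanish. The use of the eigenspaces of $\ad_G$ below follows Jurdjevic and Kupka \cite{JK}.

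\begin{lem}
If $B\not\equiv0$ is conservative, then {\rm(H1)} holds with $m=1$ for almost every matrix $G$.
\end{lem}

\begin{proof}
Almost every $G$ has the following two properties.

First, its eigenvalues $\lambda_1,\dots,\lambda_r$ are linearly independent over $\mathbb Q$. Indeed, for each nonzero integer vector $(n_i)$, the product of the numbers $\sum_in_i\lambda_{\pi(i)}$ over all permutations $\pi$ is a nonzero polynomial in the entries of $G$.

Second, in complex coordinates $\xi_1,\dots,\xi_r$ that diagonalize $G$, the monomial $\xi_i^2\partial_k$ has a nonzero coefficient in $B$ whenever $i\ne k$. If $S$ is the matrix of eigenvectors, this coefficient is $(S^{-1}B(Se_i))_k$. It is a nonzero rational function of $S$, as one sees by taking the $i$th and $k$th columns to be a real $x$ and $B(x)\ne0$. Its zero set is invariant under rescaling the columns of $S$. The corresponding complex matrices $G$ therefore lie in an algebraic set of dimension at most $r^2-1$, whose real points are Lebesgue null.

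Fix such a $G$. The monomial $\xi_i\xi_j\partial_k$ is an eigenvector of $\ad_G$ with eigenvalue $\lambda_i+\lambda_j-\lambda_k$. For $i\ne k$, the eigenvalue $2\lambda_i-\lambda_k$ is nonzero and simple on quadratic fields. The complexification $\mathfrak g_{\mathbb C}$ contains $\ad_G^nB$ for all $n\ge1$, so it contains $\xi_i^2\partial_k$. For distinct $i,j,k$ it then also contains
\[
\xi_i^2\xi_j\partial_k=\tfrac12[\xi_i^2\partial_j,\ \xi_j^2\partial_k].
\]
The adjoint actions of these two kinds of fields are locally nilpotent, since they lower the degree in $\xi_k$. Their flows therefore preserve $\mathfrak g_{\mathbb C}$, and with it the two ranks in (H1).

We treat both ranks together. Consider nonzero $x,x',v\in\mathbb C^r$, where either $v=x'-x$, or else $x'=x$ and $v$ is a tangent vector. The fields $\xi_i^2\partial_k$ and $\xi_i^2\xi_j\partial_k$ move only $(x_k,v_k)$, and their two velocities have determinant $x_i^2(x_i')^2v_j$. So the rank is $2r$ if all coordinates of $x$ and $x'$ are nonzero and $v$ has two nonzero coordinates.

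Every configuration can be brought to this position. The flows of the fields $\xi_i^2\partial_k$, run for suitable small times, make all coordinates of $x$ and $x'$ nonzero. If then $v_j\ne0$ and $v_k=0$, the determinant shows that one of the two fields changes $v_k$, and we follow it for a short time. Hence the complex rank is always $2r$. At real configurations it equals the real rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Adding matrices preserves both conditions, so only (H2) remains. Fix $x$ with $B(x)\ne0$. For $p\in\R^r\setminus\{0\}$ put $x(s)=\phi_sx$ and $p(s)=(D\phi_s(x)^\top)^{-1}p$. Then $\langle p,\ad_B^jG(x)\rangle$ is the $j$th derivative of $\langle p(s),Gx(s)\rangle$ at $s=0$. By analyticity, the vectors in (H2) fail to span at $x$ exactly when, for some $p\ne0$, every $G_k$ is orthogonal to the space of matrices
\[
\mathcal V_p=\operatorname{span}\{p(s)x(s)^\top-px^\top:s\in\R\}.
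\]
This is an algebraic condition on the matrices $G_k$ and the line $\R p$. It suffices to show that its solution set has dimension less than $mr^2$.

The direction of $x(s)$ is not constant, so $\dim\mathcal V_p\ge1$. The solution set thus has dimension at most $(r-1)+m(r^2-1)$. This proves (a).

For (b), let $m=1$, and choose $x$ and $s_1,\dots,s_r$ so that the vectors $x(s_i)$ form a basis. The $r$ matrices $p(s_i)x(s_i)^\top$ are independent, so $\dim\mathcal V_p\ge r-1$. If equality holds, every $p(s)x(s)^\top$ is a combination of these matrices. Applying it to the first vector of the dual basis shows that $p(s)$ is parallel to $p(s_1)$ for $s$ near $s_1$, and hence for all $s$. So $p$ is an eigenvector of $DB(x)^\top$.

The matrix $DB(x)$ has trace zero, and it is nonzero because $DB(x)x=2B(x)$. It is therefore not scalar, and the lines just found form a set of dimension at most $r-2$. For all other lines, $\dim\mathcal V_p\ge r$. In both cases the solution set has dimension at most $r^2-1$.
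\end{proof}

\section{Examples}\label{sec:ex}

\begin{exm}[The Lorenz system]\label{ex:lorenz}
For a scalar Brownian motion $w$ and real $a_1,a_2,a_3$, consider
\[
\begin{aligned}
dX_1&=a_1(X_2-X_1)\,dt+(GX)_1\,dw,\\
dX_2&=(a_2X_1-X_2-X_1X_3)\,dt+(GX)_2\,dw,\\
dX_3&=(X_1X_2-a_3X_3)\,dt+(GX)_3\,dw .
\end{aligned}
\]
The quadratic term $B(x)=(0,-x_1x_3,x_1x_2)$ is conservative, and its orbit $(1,\cos s,\sin s)$ spans $\R^3$. Hence, for almost every $3\times3$ matrix $G$ and all $a_1,a_2,a_3$, this equation is not strongly complete. This answers the question of \cite{CHJ} in the negative. If the parameters switch at bounded state-dependent rates, parts (a) and (b) of Theorem \ref{thm:main} still hold.
\end{exm}

\begin{exm}[Lorenz--96 and Galerkin models]
The nonlinear term of a Fourier--Galerkin truncation of the Navier--Stokes equations on a torus is conservative. So is the Lorenz--96 field $B_j(x)=x_{j-1}(x_{j+1}-x_{j-2})$, where $j\in\mathbb Z/r\mathbb Z$ and $r\ge4$. Whenever the nonlinear term is nonzero, Theorem \ref{thm:main} applies for almost every linear noise with $m\ge r$, at any viscosity and with any constant or additive white forcing.

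For Lorenz--96 with $r$ not divisible by $3$, one Brownian motion suffices. At the equilibrium $e=(1,\dots,1)$, the eigenvalues of $DB(e)$ are $\lambda-\lambda^{-2}$ with $\lambda^r=1$. Two of them coincide only if $\lambda+\lambda'+(\lambda\lambda')^2=0$, which forces $\lambda'/\lambda$ to be a primitive cube root of unity. So the spectrum is simple. For a cyclic vector $v$, the vectors $(e^{sDB(e)}-I)v$ then span a complement of $\R e$. Hence the orbit of $e+\delta v$ spans $\R^r$ for small $\delta\ne0$.
\end{exm}

\begin{exm}[The Navier--Stokes equation]
Let $H$ be the space of square integrable, divergence-free vector fields on $(\R/2\pi\mathbb Z)^2$, constants included, and let $\mathsf P$ be the orthogonal projection onto $H$. For $\nu>0$, a bounded linear operator $\mathcal G$ on $H$, and a scalar Brownian motion $w$, the equation
\begin{equation}\label{nse}
du=\big[\nu\Delta u-\mathsf P(u\cdot\nabla u)\big]dt+\mathcal Gu\,dw
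\end{equation}
has a unique global solution for each $u(0)\in H$ \cite{LR}. Let $H_3$ consist of the fields
\[
u(y_1,y_2)=(x_1,\ x_2\cos y_1+x_3\sin y_1),\qquad x\in\R^3 .
\]
This space is invariant under $\Delta$. On it, $-u\cdot\nabla u=(0,\ -x_1x_3\cos y_1+x_1x_2\sin y_1)$, which is the field $B$ of Example \ref{ex:lorenz}.

Let $\mathcal G$ preserve $H_3$ and act on it by a matrix satisfying (H1) and (H2). For instance, $\mathcal G$ may have rank three and arbitrarily small norm. By uniqueness, the solutions of \eqref{nse} that start in $H_3$ solve an equation of the form \eqref{sde}. By Theorem \ref{thm:main}, for every $t>0$ the map $u(0)\mapsto u(t)$ has no continuous version. Thus \eqref{nse} generates no continuous random dynamical system.
\end{exm}

\begin{rem}
The last example uses a nonzero mean velocity, and we do not treat the untruncated equation on fields of mean zero. We also do not decide the cases in which (H1) or (H2) fails. These include the Lorenz system with diagonal matrices $G_k$.
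\end{rem}

\end{document}
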